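\documentclass[final]{siamltex}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\qed{\hfill$\Box$}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Optimal Regularity of Global Spherically Symmetric Solutions to Compressible Navier-Stokes Equations with Large Initial Data and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal spatial regularity, up to the initial time, of global spherically symmetric solutions of the isentropic compressible Navier-Stokes equations in an annulus or outside a ball of $\mathbb R^n$ ($n\ge2$). The initial density, pressure and velocity are smooth and may be large. Vacuum is allowed, and only the usual first compatibility condition is imposed there. Apart from restrictions caused by the walls, the answer depends on the arithmetic of the adiabatic exponent $\gamma$. If $\gamma$ is irrational, the solution is $C^\infty$ in space. If $\gamma=p/q$ in lowest terms, the velocity has $2q+4$ bounded derivatives, and this number cannot be increased. In particular, the velocity lies in $L^\infty(0,T;D^6)\cap L^2(0,T;D^8)$ for every $\gamma>1$, which answers a question of Ding, Wen, Yao and Zhu. The proof uses pointwise estimates on intervals adapted to the initial density.
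\end{abstract}

\section{Introduction}

Let $\Omega=\{{\bf x}\in\mathbb R^n: a<|{\bf x}|<b\}$, where $n\ge2$ and $0<a<b\le\infty$. We study the system
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\nabla\cdot(\rho{\bf u})=0,\qquad \rho\ge0,\\
(\rho{\bf u})_t+\nabla\cdot(\rho{\bf u}\otimes{\bf u})+\nabla P
=\mu\Delta{\bf u}+(\mu+\lambda)\nabla(\nabla\cdot{\bf u})+\rho{\bf f}
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, with the conditions
\begin{equation}\label{IBC}
(\rho,{\bf u})|_{t=0}=(\rho_0,{\bf u}_0),\qquad
{\bf u}\to0\ \text{ as }|{\bf x}|\to a\text{ or }b .
\end{equation}
Here $P=K\rho^\gamma$ with $K>0$ and $\gamma>1$, and the constant viscosities satisfy $\mu>0$, $2\mu+n\lambda\ge0$. All scalar functions are radial, and all vector fields have the form ${\bf u}=u(r,t){\bf x}/r$ with $r=|{\bf x}|$. Putting $m=n-1$, $\nu=2\mu+\lambda$ and $I=(a,b)$, we can write (\ref{NS}) as
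\begin{equation}\label{rad}
\begin{cases}
\rho_t+(\rho u)_r+m\rho u/r=0,\\
\rho(u_t+uu_r)+P_r=\nu(u_r+mu/r)_r+\rho f,
\end{cases}
\qquad r\in I .
\end{equation}
We call $r=a$, and $r=b$ if it is finite, the \emph{walls}.

We first recall what is known in the presence of vacuum. Choe and Kim \cite{ChoeKim} constructed global radial strong solutions for $\gamma\ge2$, and Fan, Jiang and Ni \cite{FJN} removed the restriction on $\gamma$. Cho and Kim \cite{ChoKim} obtained local classical solutions in three dimensions under the compatibility condition
\begin{equation}\label{comp}
\mu\Delta{\bf u}_0+(\mu+\lambda)\nabla(\nabla\cdot{\bf u}_0)-\nabla P(\rho_0)=\rho_0\,[{\bf g}-{\bf f}(\cdot,0)] .
\end{equation}
Huang, Li and Xin \cite{HLX} showed that such solutions are global when the energy is small. At the level of strong solutions no compatibility condition is needed \cite{GLLZ}. For large data in one dimension, the velocity was estimated in $H^4$ by Ding, Wen and Zhu \cite{DWZ} and, for heat-conducting fluids, by Wen and Zhu \cite{WZ}.

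The work closest to ours is that of Ding, Wen, Yao and Zhu \cite{DWYZ}. They proved global existence of classical solutions of (\ref{NS})--(\ref{IBC}) for large data, and for smoother data they reached ${\bf u}\in L^\infty(0,T;D^5)\cap L^2(0,T;D^6)$. Their energy estimates carry higher and higher powers of $\rho$ as weights. In \cite[Remark 3.1]{DWYZ} they explain that this method does not seem to give $L^\infty(0,T;D^6)$ or $L^2(0,T;D^8)$, however smooth the data are, and they ask whether further regularity can be obtained. We know of no later progress on this question. We show that both properties hold, and we find exactly where the regularity stops.

\bigbreak
\noindent{\bf Notations:}

(1) $H^k$ and $W^{k,\infty}$ are the usual Sobolev spaces, over $\Omega$ unless another set is indicated, and $H^\infty=\bigcap_kH^k$.

(2) $D^k=\{v\in L^1_{loc}:\nabla^kv\in L^2\}$, and $D^1_0$ is the closure of $C_0^\infty(\Omega)$ in $D^1$.

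(3) $H^k_r$ is the Sobolev space on $I$ with respect to the measure $r^m dr$.

(4) $[h]_Q=(|Q|^{-1}\int_Qh^2)^{1/2}$, and $X\approx Y$ means $cY\le X\le CY$.

\medskip
We use the following existence theorem.

\medskip
\noindent{\sc Theorem A} (\cite[Theorem 1.1]{DWYZ}). {\it Let $0\le\rho_0\in L^1\cap H^2$, $\rho_0^\gamma\in H^2$, ${\bf u}_0\in D^1_0\cap D^3$, ${\bf f}\in C([0,\infty);H^1)$ and ${\bf f}_t\in L^2_{loc}([0,\infty);L^2)$. Assume (\ref{comp}) with ${\bf g}\in D^1_0$ and $\sqrt{\rho_0}\,{\bf g}\in L^2$. Then (\ref{NS})--(\ref{IBC}) has a unique global classical solution such that, for every $T>0$,}
$$
(\rho,\rho^\gamma)\in C([0,T];H^2),\quad {\bf u}\in C([0,T];D^1_0\cap D^3),\quad
{\bf u}_t\in L^\infty(0,T;D^1_0)\cap L^2(0,T;D^2).
$$

Our data are smooth in the sense that
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^1,\qquad \rho_0,\ \rho_0^\gamma\in H^\infty,\qquad {\bf f}\in C^\infty([0,\infty);H^\infty),\\
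{\bf u}_0,\ {\bf g}\in D^1_0,\qquad \nabla{\bf u}_0,\ \nabla{\bf g}\in H^\infty .
\end{gathered}
\end{equation}
Radial fields in $D_0^1$ are bounded, so Theorem A applies. We also need a condition on the walls.

\medskip
\noindent{\bf (W)} Each wall is either \emph{dry}, meaning that $\rho_0$ vanishes there to order at least two, or \emph{wet}, meaning that $\rho_0>0$ there and that all derivatives $\partial_t^ju|_{t=0}$, computed from (\ref{rad}), vanish there.

\medskip
The first alternative holds at any wall where $\rho_0=0$ if $\nabla\sqrt{\rho_0}\in L^\infty$, as is assumed in \cite[Theorem 1.2]{DWYZ}. The second is the classical compatibility condition for a uniformly parabolic problem. Nothing is assumed about the shape of the vacuum set inside $\Omega$. Define
$$
N_\gamma=\begin{cases}2q,&\gamma=p/q\text{ in lowest terms},\\ \infty,&\gamma\text{ irrational},\end{cases}
$$
and let $N\ge2$ be the minimum of $N_\gamma$ and the orders of vanishing of $\rho_0$ at the dry walls. Our main results are the following.

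\begin{Theorem}\label{th1}
Assume (\ref{comp}), (\ref{data}) and {\rm (W)}. For every $T>0$ and every integer $k$ with $6\le k\le N+4$, the global solution satisfies
$$
\nabla{\bf u}\in L^\infty(0,T;H^{k-1}\cap W^{k-1,\infty})\cap L^2(0,T;H^{k+1}),\qquad
(\rho,\rho^\gamma)\in C([0,T];H^{k+1}).
$$
In particular, ${\bf u}\in L^\infty(0,T;D^6)\cap L^2(0,T;D^8)$ for every $\gamma>1$. If $\gamma$ is irrational, then $(\rho,\rho^\gamma,\nabla{\bf u})\in C([0,T];H^\infty)$.
\end{Theorem}

\begin{Theorem}\label{th2}
Let $\rho_0$ be as in (\ref{data}). Let $y_0\in\overline I$ be a zero of $\rho_0$ of finite order $M$, or a wall at which $\rho_0>0$, in which case we put $M=0$. Then there are ${\bf u}_0$ and ${\bf g}$ satisfying (\ref{comp}) and (\ref{data}) with ${\bf f}=0$, such that
$$
u\notin C([0,\tau];C^{M+4}(U))\quad\text{and}\quad u\notin L^\infty(0,\tau;H^{M+5}(U))
$$
for every $\tau>0$ and every neighborhood $U$ of $y_0$ in $\overline I$.
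\end{Theorem}

\begin{Remark}\label{re1}
{\rm (i) Let $\gamma=p/q$ and $\rho_0=(r-y_0)^{2q}\chi(r)$, where $\chi=\exp(-1/(\eta^2-(r-y_0)^2))$ for $|r-y_0|<\eta$, $\chi=0$ elsewhere, $y_0\in I$ and $\eta$ is small. Then $\rho_0$ and $\rho_0^\gamma$ are smooth and $N=2q$. By Theorem \ref{th2}, the exponent $2q+4$ is optimal: the last bounded derivative need not even be continuous. This exponent is $6$ for $\gamma=2$, $10$ for $\gamma=5/3$ and $14$ for $\gamma=7/5$. Theorem \ref{th2} also shows that the restriction coming from a dry wall is needed.

(ii) Some condition at a wall with $\rho_0>0$ is unavoidable. For $\rho_0\equiv1$ in a bounded annulus, Theorem \ref{th2} gives smooth data satisfying (\ref{comp}) with ${\bf u}\notin L^\infty(0,\tau;D^5)$. Thus Theorem 1.2 of \cite{DWYZ}, as stated in the arXiv version, also needs an additional condition at such a wall. This does not affect Theorem A.

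(iii) If $\rho_0^\theta\in H^\infty$ for some irrational $\theta>0$, then Theorem \ref{th1} holds with $N=\infty$ for every $\gamma$. One only has to use $\theta$ in place of $\gamma$ in Lemma \ref{lcomp} and in the normalization that follows it. This covers the standard bump functions.}
\end{Remark}

The idea is as follows. Near a zero of order $M$, the acceleration $w$ behaves like a solution of $y^Mw_t=w_{yy}$. It has an initial layer of width $t^{1/(M+2)}$, in which $w_{yy}$ stays bounded but is not continuous. The velocity is recovered from $u_{yy}\sim\rho_0w$, so the vanishing of $\rho_0$ hides $M$ derivatives of the singularity. If $\rho_0$ and $\rho_0^\gamma$ are both smooth, an interior zero of finite order has $M\in N_\gamma\mathbb Z$. The main task is to make this picture uniform, since zeros and small positive minima of $\rho_0$ may accumulate.

We work in flow-map coordinates, as J.~Li \cite{JLi} does for vacuum problems. The length scales attached to $\rho_0$ are modeled on those of Fefferman and Phong \cite{FP}, and the linear estimate uses Campanato's iteration \cite{Cam}. Lemma \ref{lcomp} is an inequality of Glaeser type \cite{Gla}. For rational $\gamma$ it is related to the theorem of Joris \cite{Jor}, by which $\rho_0^{1/q}$ is smooth, but we prove it directly.

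Theorem \ref{th1} is proved in Section 2 and Theorem \ref{th2} in Section 3. The values of $\nu$ and $K$ are irrelevant, and we take both equal to one.

\section{Proof of Theorem \ref{th1}}

Fix $T$ and $k$. The constants $c$ and $C$ may depend on the data, on $T$ and $k$, and on the number of derivatives being estimated. They never depend on the point or the interval under consideration.

Let $r(y,t)$ be the flow of $u$, with $r(y,0)=y$. From now on all quantities are regarded as functions of $(y,t)$, so that $r_t=u$. Set
$$
P_0=\rho_0^\gamma,\quad B=(y/r)^m,\quad w=Bu_t,\quad D=\frac{u_y}{r_y}+\frac{mu}r,\quad G=D-P .
$$
Then (\ref{rad}) becomes
\begin{equation}\label{lag}
\rho=\rho_0B/r_y,\qquad P=P_0(B/r_y)^\gamma,\qquad G_y=\rho_0(w-Bf).
\end{equation}
By Theorem A, the functions $r-y$, $r_y$, $1/r_y$, $r_{yy}$, $u$, $u_y$, $u_{yy}$ and $w$ are bounded. Also, $w$ is bounded in $L^2(0,T;H^2(J))$ uniformly over intervals $J\subset I$ of bounded length. The function $\rho_0w$ is continuous in $t$ with values in $L^2_{loc}$, and it equals $\rho_0g$ at $t=0$ by (\ref{comp}). Finally, $w=g=0$ on the walls.

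A function is of \emph{type 1} if it is a smooth function of $(y,t,r,r_y,u,u_y)$ whose derivatives of all orders are bounded on the range of these arguments. It is of \emph{type 2} if $r_{yy}$ and $u_{yy}$ are also allowed as arguments. Expanding $G_y$ in (\ref{lag}), we obtain
\begin{equation}\label{ode}
\partial_tr_{yy}=u_{yy}=c_1r_{yy}+c_0+r_y\,\rho_0w,\qquad r_{yy}|_{t=0}=0 .
\end{equation}
Here $c_1=u_y/r_y-\gamma P$, and $c_0$ is a sum of functions of type 1, each multiplied by one of $\rho_0$, $P_0$, $P_0'$, $u_y$, $u/r$. Differentiating the last equation of (\ref{lag}) in $t$ and using $P_t=-\gamma PD$, we get
\begin{equation}\label{weq}
\rho_0w_t=(\alpha w_y+\beta w+H)_y+\rho_0(Bf)_t,
\end{equation}
where
$$
\alpha=\frac1{Br_y},\qquad \beta=\frac{(1/B)_y}{r_y}+\frac m{Br},\qquad
H=-\frac{u_y^2}{r_y^2}-\frac{mu^2}{r^2}+\gamma PD .
$$
The functions $\alpha,\beta,H,\alpha_t,\beta_t$ are of type 1. In particular $\alpha\ge c$ is Lipschitz in $(y,t)$, and
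\begin{equation}\label{wyy}
w_{yy}=\alpha^{-1}\rho_0w_t+e_1w_y+e_0w+e
\end{equation}
with $e_1,e_0,e$ of type 2. Hence $\rho_0w_t$ is bounded in $L^2(J\times(0,T))$.

Put $\beta_0=\beta_y$ and
$$
\cL z=\rho_0z_t-(\alpha z_y)_y-\beta z_y-\beta_0z ,
$$
the coefficients being extended to $t<0$ by their values at $t=0$. Let $W=w-g$ for $t>0$ and $W=0$ for $t\le0$. Since $\rho_0W$ is continuous at $t=0$,
\begin{equation}\label{Weq}
\cL W=\psi_1\quad\text{for }t<T,
\end{equation}
where $\psi_1$ is of type 2 for $t>0$ and vanishes for $t<0$. Since $H_t$ is affine in $(w,w_y)$ with coefficients of type 1, differentiation of (\ref{weq}) gives
\begin{equation}\label{wteq}
\cL w_t=\psi_2=d_2w_{yy}+d_1w_y+d_0w+d_*\quad\text{for }t>0,
\end{equation}
with $d_2,d_1,d_0,d_*$ of type 2. We justify (\ref{wteq}) at the place where it is used.

Theorem \ref{th1} will follow from (\ref{ode}) and the next auxiliary theorem.

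\begin{Theorem}\label{aux}
Under the assumptions of Theorem \ref{th1},
$$
\rho_0w\in L^\infty(0,T;H_r^{k-2}\cap W^{k-2,\infty}(I))\cap L^2(0,T;H^k_r).
$$
\end{Theorem}

We prove it in a series of lemmas.

\begin{Lemma}\label{lode}
Let $J\subset I$ be an interval and $0<\eta\le1$. If $\eta^i|\partial_y^i(\rho_0w)|\le C$ on $J\times(0,T)$ for $i\le j$, then bounds of the same form hold for $r_{yy}$, $u_{yy}$ and every function of type 2.
\end{Lemma}

\noindent{\it Proof.} The bounds are known for $i=0$. If they hold for $r_{yy}$ and $u_{yy}$ up to order $i-1$, then they hold for functions of type 1 up to order $i$. Solving the linear equation (\ref{ode}) by Duhamel's formula gives them up to order $i$ for $r_{yy}$, and then for $u_{yy}$. \qed

\begin{Lemma}\label{lwet}
Near a wet wall, $w$ is smooth for $0\le t\le T$.
\end{Lemma}

\noindent{\it Proof.} Near such a wall $\cL$ is uniformly parabolic. The local $W^{2,1}_p$ estimate \cite[Chapter IV]{LSU} for (\ref{Weq}) shows that $w$ and $w_y$ are H\"older continuous. Suppose that $w$ lies in the parabolic H\"older class $C^{j+\theta,(j+\theta)/2}$. By (\ref{ode}) and $u_t=w/B$, the induction of Lemma \ref{lode} puts $r$, $u$ and their first two $y$-derivatives in the same class. The coefficients of (\ref{weq}) then lie in this class, and (W) provides the compatibility conditions at the corner. Schauder theory \cite[Chapter IV]{LSU} now raises $j$ to $j+2$ on a smaller neighborhood. \qed

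\medskip
We turn to the initial density. Call a family of nonnegative functions $\phi$ on a fixed interval around $0$ \emph{bounded} if, for every $i$, the $C^i$ norms of $\phi$ and $\phi^\gamma$ are uniformly bounded. For an integer $j\ge1$ put
$$
\lambda_j=\lambda_j(\phi)=\max_{0\le i<j}|\phi^{(i)}(0)|^{1/(j-i)} .
$$

\begin{Lemma}\label{lcomp}
Let $\phi$ range over a bounded family. The functions $\Phi(x)=\lambda_j^{-j}\phi(\lambda_jx)$, with $\lambda_j>0$, again form a bounded family. Moreover,
\begin{equation}\label{gla}
\lambda_j\le C\max\big\{|\phi^{(i)}(0)|^{1/(j-i)}:\ 0\le i<j,\ i\in N_\gamma\mathbb Z\big\},
\end{equation}
where only $i=0$ is allowed if $N_\gamma=\infty$.
\end{Lemma}

\noindent{\it Proof.} We have $\lambda_j\le C$ and $\max_{i<j}|\Phi^{(i)}(0)|=1$. For $i\ge j$, $|\Phi^{(i)}|\le C\lambda_j^{i-j}\le C$. So $\Phi$ is bounded in every $C^i$ on a fixed interval. The function $\Phi^\gamma$ is then bounded, and its derivatives of order $i\ge j\gamma$ are at most $C\lambda_j^{i-j\gamma}\le C$. Interpolation gives the first assertion.

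If (\ref{gla}) fails, a sequence of the functions $\Phi$ converges in $C^\infty$ to some $\Phi_*\ge0$ such that $\Phi_*^\gamma$ is smooth and $\Phi_*$ has a zero at $0$ of order $i$, with $1\le i<j$ and $i\notin N_\gamma\mathbb Z$. The smooth nonnegative functions $\Phi_*$ and $\Phi_*^\gamma$ are comparable to $|x|^i$ and $|x|^{i\gamma}$ near $0$. Hence $i$ and $i\gamma$ are both even integers. This forces $\gamma=p/q$ and $2q\mid i$, a contradiction. \qed

\medskip
We now localize. Lemma \ref{lwet} takes care of a collar at each wet wall. We cover the rest of $I$ by intervals $J$ of two kinds. To each we attach a number $\eps=\eps_J\le C$, the function $\phi=\rho_0/\eps$, and an integer $M\ge k-4\ge2$.

\emph{Collars.} Suppose that $\rho_0$ vanishes to finite order $M$ at a wall, say at $a$. Then $M\gamma$ is an integer too, so this cannot happen for irrational $\gamma$. Take $J=(a,a+d)$, write $jJ=(a,a+jd)$, and choose $d<1$ so small that $\rho_0\approx(y-a)^M$ on $5J$. Put $\eps=1$. We reflect $\rho_0,\alpha,\beta_0$ evenly across the wall, and $\beta,W,w_t,\psi_1,\psi_2$ oddly. This preserves (\ref{Weq}) and (\ref{wteq}), because $W=0$ on the wall.

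\emph{Other intervals.} Extend $\rho_0$ by zero across any wall where it vanishes to infinite order. Cover the remaining part of $I$ by intervals $J$ of a common length $|J|\le1$. We require that the concentric intervals $5J$ have bounded overlap and meet no wall other than those just mentioned. Take $M=N_\gamma$ if $\gamma$ is rational and $M=k-4$ otherwise. Put
$$
\eps=C_0\Big(\int_{5J}\rho_0\,dy\Big)^{3/4},
$$
and discard $J$ if this number is zero. All derivatives of $\rho_0$ and $P_0$ are bounded, so interpolation gives, for every $i$ and every small $\eta>0$,
$$
\|\rho_0\|_{C^i(5J)}\le C\|\rho_0\|_{L^1(5J)}^{1-\eta},\qquad
\|P_0\|_{C^i(5J)}\le C\|\rho_0\|_{L^\infty(5J)}^{\gamma(1-\eta)} .
$$
Thus the translates $\phi(y+\cdot)$, for $y\in3J$ and all $J$, form a bounded family. We fix $C_0$ so large that $\lambda_{M+2}(\phi(y+\cdot))\le|J|$. Since $\rho_0\in L^1(\Omega)$,
\begin{equation}\label{sum}
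\sum_J\eps_J^2\,\sup_{y\in J}y^m<\infty .
\end{equation}

In the next lemma and afterwards, $I_\delta=(y-\delta,y+\delta)$.

\begin{Lemma}\label{lscale}
There is a small $\kappa>0$ with the following property. To each $y\in3J$ with $\phi(y)>0$ one can attach lengths $0<\ell(y)\le\Lambda(y)\le|J|$ such that:

{\rm (a)} $|\phi^{(i)}|\le C\Lambda^2\delta^{M-i}$ on $I_\delta$, for $\ell\le\delta\le\Lambda$ and $i\ge0$;

{\rm (b)} $\phi\ge c\Lambda^2\ell^M$ on $I_{2\kappa\ell}$, and $\phi(y')\ge c\Lambda^2|y'-y|^M$ if $\ell/\kappa\le|y'-y|\le\kappa\Lambda$;

{\rm (c)} $\Lambda(y')\approx\Lambda(y)$ for $y'\in I_{\kappa\Lambda}$, and $\ell(y')\approx\ell(y)$ for $y'\in I_{\kappa\ell}$;

{\rm (d)} $\int_{J\cap\{\phi>0\}}\log(\Lambda/\ell)\,dy\le C$.

\noindent The interval $I_{\kappa\Lambda}$ contains only finitely many zeros of $\phi$, and it meets no wall of infinite order.
\end{Lemma}

\noindent{\it Proof.} In a collar, take $\Lambda=d$ and $\ell=(y-a)/3$; all the assertions are then immediate. Otherwise put
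$$
\Lambda=\lambda_{M+2}(\phi(y+\cdot)),\qquad \Phi(x)=\Lambda^{-M-2}\phi(y+\Lambda x),\qquad
\eta=\Phi(0)^{1/M}\le1,\qquad \ell=\eta\Lambda .
$$
Then $\phi(y)=\Lambda^2\ell^M$, and the functions $\Phi$ form a bounded family on $[-1,1]$. Apply (\ref{gla}) to $\phi(y+\cdot)$ with $j=M+2\le2M$, and to $\Phi$ with $j=M$. This gives
\begin{equation}\label{dich}
\max\{\Phi(0),|\Phi^{(M)}(0)|\}\ge c,\qquad |\Phi^{(i)}(0)|\le C\eta^{M-i}\quad(i\le M).
\end{equation}
Taylor's formula yields (a), and hence the first part of (b). If the range in the second part of (b) is not empty, then $\eta\le\kappa^2$. For small $\kappa$, (\ref{dich}) then gives $|\Phi^{(M)}(0)|\ge c$, while
$$
\big|\Phi(x)-\Phi^{(M)}(0)x^M/M!\big|\le C\kappa|x|^M\qquad(\eta/\kappa\le|x|\le\kappa).
$$
This proves (b).

For $y'=y+\Lambda x$ and $|x|\le\kappa$, we have
$$
\Lambda(y')/\Lambda(y)=\max_{i\le M+1}|\Phi^{(i)}(x)|^{1/(M+2-i)}\in[1/2,2].
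$$
Together with $\ell^M=\phi/\Lambda^2$, this gives (c).

By (\ref{dich}), either $\Phi\ge c$ or $|\Phi^{(M)}|\ge c$ on $[-\kappa,\kappa]$. This proves the last assertion, and it gives the sublevel estimate $|\{|x|\le\kappa:\Phi<s\}|\le Cs^{1/M}$. Hence $\int_{I_{\kappa\Lambda}}\log(\Lambda/\ell)\le C\Lambda(y)$, and (d) follows from Vitali's covering lemma. \qed

\medskip
Fix such a point $y$ and a time $t\le T$. Define
$$
\tau_\delta=\eps\Lambda^2\delta^{M+2},\qquad Q_\delta=I_\delta\times(t-\tau_\delta,t].
$$
In the variables $x=(y'-y)/\delta$ and $s=(t'-t)/\tau_\delta$, the cylinder $Q_\delta$ becomes $Q=(-1,1)\times(-1,0]$. The equation $\cL z=\psi$ becomes
\begin{equation}\label{scaled}
\sigma z_s-(\alpha z_x)_x-\delta\beta z_x-\delta^2\beta_0z=\delta^2\psi,\qquad
\sigma(x)=\frac{\rho_0(y+\delta x)}{\eps\Lambda^2\delta^M}.
\end{equation}
Call $\delta$ \emph{admissible} if $\delta=\kappa\ell$ or $2\ell/\kappa\le\delta\le\kappa\Lambda$. For such $\delta$, Lemma \ref{lscale} gives
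\begin{equation}\label{sig}
\sigma\le C\ \text{ for }|x|\le1,\qquad \sigma\ge c\ \text{ for }1/2\le|x|\le1 .
\end{equation}
For every $\delta_*\in[\ell,\Lambda]$ there is an admissible $\delta$ with $c\delta_*\le\delta\le\kappa\delta_*$.

If $\delta=\kappa\ell$ or $\delta=2\kappa\ell$, then $\sigma\approx1$ and all derivatives of $\sigma$ are bounded. So (\ref{scaled}) has the form $z_s=A_2z_{xx}+A_1z_x+A_0z+F$, with $A_2\ge c$ Lipschitz. If the $x$-derivatives of the $A_i$ up to order $j$ are bounded, then on any smaller cylinder with the same top,
\begin{equation}\label{std}
\sum_{i\le j+1}|\partial_x^iz|\le C\Big(\|z\|_{L^2(Q)}+\sum_{i\le j}\|\partial_x^iF\|_{L^\infty(Q)}\Big).
\end{equation}
This is the interior $W^{2,1}_p$ estimate \cite[Chapter IV]{LSU} with $p>3$, applied successively to $z,z_x,\dots,\partial_x^jz$.

\begin{Lemma}\label{lwhit}
For every $i$, we have $\ell^i|\partial_y^i(w,r_{yy},u_{yy})|\le C$ on $I_{\kappa\ell}\times(0,T]$. The same bounds hold for all functions of type 2.
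\end{Lemma}

\noindent{\it Proof.} For $i=0$ the bounds hold on $I_{2\kappa\ell}$. Suppose that they hold up to order $j$ on an interval between $I_{\kappa\ell}$ and $I_{2\kappa\ell}$. Applying (\ref{std}) to (\ref{Weq}) for every $t\le T$, we bound $\ell^{j+1}\partial_y^{j+1}w$ on a slightly smaller interval. Lemma \ref{lode}, with $\eta=\ell$, completes the induction. \qed

\medskip
The next lemma is the main step. It shows that two derivatives are controlled at the scale $\delta$, although $\sigma$ may vanish and $\ell$ may be much smaller than $\delta$.

\begin{Lemma}\label{lkey}
Let $\delta$ be admissible and $j\ge1$. Let $z$, locally of class $L^2_tH^1_y$, solve $\cL z=\psi$ in $Q_\delta$. Assume that $|\psi|\le\Psi$ in $Q_\delta$, and that $\ell^i|\partial_y^i\psi|\le\Psi$ in $Q_{\kappa\ell}$ for $i\le j$. Put $\cN=[\sigma z]_{Q_\delta}+\delta^2\Psi$. Then, at the point $(y,t)$,
\begin{equation}\label{key}
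|z|+\delta|z_y|\le C\cN,\qquad |\partial_y^iz|\le C\cN\delta^{-2}\ell^{2-i}\quad(2\le i\le j+1).
\end{equation}
\end{Lemma}

\noindent{\it Proof.} Let $Q'=(-\frac34,\frac34)\times(-\frac34,0]$, and let $\|\cdot\|_*$ be the norm of $L^2_sH^1_x(Q')$. Since $\sigma$ does not depend on $s$, the energy estimates below are justified by mollifying in $s$.

\emph{Step 1: an energy estimate.} Test (\ref{scaled}) with $\zeta^2z$, where $\zeta=\zeta_1(x)\zeta_2(s)$ equals one on $Q'$ and vanishes near the parabolic boundary of $Q$. By (\ref{sig}), $\sigma\ge c$ on the support of $\zeta_x$. Also,
$$
\int\sigma\zeta|\zeta_s|z^2\,dx\le C\|\zeta z\|_{L^\infty_x}\|\sigma z\|_{L^2_x}
\le C\|(\zeta z)_x\|_{L^2_x}\|\sigma z\|_{L^2_x}.
$$
As $\delta\le\kappa$, the lower-order terms are absorbed by Poincar\'e's inequality if $\kappa$ is small. We obtain
\begin{equation}\label{cac}
\|z\|_*\le C\big(\|\sigma z\|_{L^2(Q)}+\delta^2\|\psi\|_{L^\infty}\big).
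\end{equation}

\emph{Step 2: the frozen equation.} Let $\alpha_0=\alpha(y,t)$, and let $\sigma h_s=\alpha_0h_{xx}$ in $Q'$. The $s$-derivatives of $h$ solve the same equation. Use cutoffs with $\zeta_x$ supported in $\frac12\le|x|\le\frac34$. Testing with $\zeta^2h_s$ bounds $\sqrt\sigma\,h_s$ in $L^2$ in terms of $h_x$. The argument of Step 1 then bounds $h_s$ in $L^2_sH^1_x$, and a repetition bounds $h_{ss}$. Therefore, for $|x|\le\frac12$ and $-\frac12\le s\le0$,
$$
|h|+|h_x|+|h_s|\le C\|h\|_*,\qquad |h_{xx}|\le C\sigma\|h\|_* .
$$
Let $\ell/\delta\le\theta\le\frac12$. By Lemma \ref{lscale}(a), $\sigma\le C\theta^M$ for $|x|\le\theta$. So the affine function $\pi_h=h(0,0)+xh_x(0,0)$ satisfies
\begin{equation}\label{decay}
|h-\pi_h|\le C\theta^{M+2}\|h\|_*\qquad(|x|\le\theta,\ -\theta^{M+2}\le s\le0).
\end{equation}
This set is the image of $Q_{\theta\delta}$.

\emph{Step 3: one change of scale.} Let $\delta'\le\delta/2$ be an admissible radius, and use the variables adapted to $Q_{\delta'}$. For an affine function $\pi$ of the space variable, put
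$$
E=\delta'^{-2}[z-\pi]_{Q_{\delta'}},\qquad S=\Psi+|\pi(y)|+|\pi'| .
$$
Then $Z=z-\pi$ satisfies $|\cL Z|\le CS$, and (\ref{cac}) gives $\|Z\|_*\le C\delta'^2(E+S)$. Since $|\alpha-\alpha_0|\le C\delta'$, the distribution $F=\sigma Z_s-\alpha_0Z_{xx}$ has norm at most $C\delta'^2(\delta'E+S)$ in $L^2_sH^{-1}_x(Q')$.

Solve $\sigma v_s-\alpha_0v_{xx}=F$ in $Q'$ with zero initial and boundary data, by adding a positive constant to $\sigma$ and letting it tend to zero. The energy inequality gives $\|v\|_*\le C\delta'^2(\delta'E+S)$. Apply (\ref{decay}) to $h=Z-v$, and put $\widetilde\pi=\pi+\pi_h$. The quantity $\widetilde E$ corresponding to $\theta\delta'$ and $\widetilde\pi$ satisfies
$$
\widetilde E\le C\theta^M(E+S)+C_\theta(\delta'E+S).
$$
Fix $\theta$ with $C\theta^M\le\frac12$. Then
\begin{equation}\label{step}
\widetilde E\le(\tfrac12+C\delta')E+C_1S,\qquad
|(\widetilde\pi-\pi)(y)|+\delta'|\widetilde\pi'-\pi'|\le C\delta'^2(E+S).
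\end{equation}
Consequently $\max\{E,2C_1S\}$ grows by a factor of at most $1+C\delta'$ in this step.

\emph{Step 4: iteration.} Start with $\delta'=\delta/2$ and $\pi=0$. By (\ref{cac}), $E+S\le C\cN\delta^{-2}$. Repeat Step 3 as long as the new radius is at least $2\ell/\kappa$. The radii decrease geometrically, so the bound $E+S\le C\cN\delta^{-2}$ persists. The last radius is comparable to $\ell$. Summing the second inequality of (\ref{step}), we find an affine $\pi$ with
$$
[z-\pi]_{Q_{\kappa\ell}}\le C\ell^2\cN\delta^{-2},\qquad |\pi(y)|+\delta|\pi'|\le C\cN,\qquad S\le C\cN\delta^{-2}.
$$
If $\delta=\kappa\ell$, these bounds hold at once with $\pi=0$, because $\sigma\approx1$. Finally apply (\ref{std}) to $z-\pi$ on $Q_{\kappa\ell}$, using Lemma \ref{lwhit} for the coefficients and for $\cL\pi$. This gives $\ell^i|\partial_y^i(z-\pi)|\le C\ell^2\cN\delta^{-2}$ at $(y,t)$ for $i\le j+1$, and (\ref{key}) follows. \qed

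\medskip
To pass across the vacuum set we use an elementary fact. From here on $J$ stands for $J\cap I$, and $O=J\cap\{\rho_0>0\}$.

\medskip
\noindent{\bf (E)} {\it Let $F$ be locally absolutely continuous in $O$, with $F_y$ and $F/\ell$ in $L^2(O)$. Then the extension of $F$ by zero lies in $H^1(J)$, and its derivative is the extension of $F_y$.}

\medskip
Indeed, Lemma \ref{lscale}(b) gives $\ell\le C\,{\rm dist}(\cdot,\{\rho_0=0\})$. So it suffices to cut $F$ off at distance $\eta$ from the zero set and let $\eta\to0$. Note also that all derivatives of $\rho_0$ vanish almost everywhere on $\{\rho_0=0\}$.

\begin{Lemma}\label{lsup}
For almost every $t\in(0,T)$, $\|\rho_0w\|_{W^{M+2,\infty}(J)}\le C\eps$.
\end{Lemma}

\noindent{\it Proof.} Apply Lemma \ref{lkey} to $z=W$ with an admissible $\delta\approx\Lambda$. Since $W$ is bounded, Lemma \ref{lwhit} gives $\cN\le C$. Hence, at every point of $3J$ where $\rho_0>0$,
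\begin{equation}\label{wb}
|w|+\Lambda|w_y|\le C,\qquad |\partial_y^lw|\le C\Lambda^{-2}\ell^{2-l}\quad(l\ge2).
\end{equation}
Use Lemma \ref{lscale}(a) with $\delta=\Lambda$ if $l\le1$, and with $\delta=\ell$ if $l\ge2$. We get
$$
|\rho_0^{(i)}\partial_y^lw|\le
\begin{cases}C\eps\Lambda^{M+2-i-l},&l\le1,\\ C\eps\,\ell^{M+2-i-l},&l\ge2 .\end{cases}
$$
All products with $i+l\le M+2$ are therefore bounded by $C\eps$. Those with $i+l\le M+1$ lie in $H^1(J)$. For $l\le1$ this holds because $w\in H^2(J)$, and for $l\ge2$ it follows from (E). So Leibniz's formula for $\rho_0w$ is valid in distributions up to order $M+2$, and the lemma follows. \qed

\begin{Lemma}\label{lL2}
We have $\|\rho_0w\|_{L^2(0,T;H^{M+4}(J))}\le C\eps$.
\end{Lemma}

\noindent{\it Proof.} For $y\in O$ and $t>0$, let $\delta_*(y,t)$ be the point of $[\ell,\Lambda]$ nearest to $(t/\eps\Lambda^2)^{1/(M+2)}$. Put
$$
\Theta=\begin{cases}\Lambda^{-2},&t<\tau_\Lambda,\\ 1+[\rho_0w_t]_{Q_{\kappa\Lambda}},&t\ge\tau_\Lambda,\end{cases}
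\qquad \cN_*=\frac{\Theta}{\eps\Lambda^2\delta_*^M},\qquad \Xi=\frac{\Lambda^2\Theta}{\delta_*^2}.
$$
We claim that, at $(y,t)$,
\begin{equation}\label{wtb}
|w_t|+\delta_*|w_{ty}|\le C\cN_*,\qquad |\partial_y^lw_t|\le C\cN_*\delta_*^{-2}\ell^{2-l}\quad(l\ge2).
\end{equation}
By (\ref{wyy}), (\ref{wb}), Lemma \ref{lscale}(c) and Lemma \ref{lwhit}, the functions $\rho_0w_t$ and $\psi_2$ are bounded by $C\Lambda^{-2}$ on $I_{\kappa\Lambda}$. Their derivatives of order $i$ are bounded by $C\Lambda^{-2}\ell^{-i}$ on $I_{\kappa\ell}$. If $t<\tau_\ell$, then $\delta_*=\ell$, and division by $\rho_0$ gives (\ref{wtb}).

If $t\ge\tau_\ell$, take an admissible $\delta$ with $c\delta_*\le\delta\le\kappa\delta_*$. Then $Q_\delta$ stays at positive distance from $t=0$. The time difference quotients of $w$ solve equations of the form $\cL z=\psi$, with $\rho_0z$ and $\psi$ bounded by $C\Lambda^{-2}$. The argument for (\ref{cac}) shows that $w_t$ is locally of class $L^2_tH^1_y$ in $Q_\delta$, and that (\ref{wteq}) holds there. Lemma \ref{lkey} applies with $\Psi=C\Lambda^{-2}$, so that $\cN\le C\cN_*$. This proves (\ref{wtb}).

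Next we show that
\begin{equation}\label{Xi}
\int_0^T\!\!\int_O\Xi^2\,dy\,dt\le C .
\end{equation}
For $t<\tau_\Lambda$ we have $\Xi=\delta_*^{-2}$. Since $M\ge2$,
$$
\int_0^{\tau_\Lambda}\delta_*^{-4}\,dt
=\eps\Lambda^2\Big(\ell^{M-2}+(M+2)\int_\ell^\Lambda\delta^{M-3}\,d\delta\Big)\le C\big(1+\log(\Lambda/\ell)\big),
$$
which is integrable by Lemma \ref{lscale}(d). For $t\ge\tau_\Lambda$ we have $\Xi=\Theta$. By Fubini's theorem and Lemma \ref{lscale}(c), this part of the integral is at most $C+C\|\rho_0w_t\|^2_{L^2(3J\times(0,T))}\le C$. Thus (\ref{Xi}) holds.

We combine (\ref{wtb}) with Lemma \ref{lscale}(a), used with $\delta=\ell$ if $l\ge2$ and with $\delta=\delta_*$ if $l\le1$. The result is
\begin{equation}\label{prod}
|\rho_0^{(i)}\rho_0^{(i')}\partial_y^lw_t|\le
\begin{cases}C\eps\,\Xi,&i+i'+l\le M+2,\\ C\eps\,\ell\,\Xi,&i+i'+l\le M+1 .\end{cases}
\end{equation}
In the second case with $l\le1$, one of $i,i'$ is less than $M$. Estimating that factor with $\delta=\ell$ supplies the required factor $\ell/\delta_*$.

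By Lemmas \ref{lode} and \ref{lsup}, the coefficients of (\ref{wyy}) are bounded in $W^{M+2,\infty}(J)$. Differentiate $\rho_0w$ repeatedly, eliminating $w_{yy}$ by (\ref{wyy}) at each step. For $2\le j\le M+4$, this writes $\partial_y^j(\rho_0w)$ as a sum of terms
$$
A\rho_0^{(i)}\rho_0^{(i')}\partial_y^lw_t\ \ (i+i'+l\le j-2),\qquad A\rho_0^{(i)}w_y,\qquad A\rho_0^{(i)}w,\qquad A\rho_0^{(i)},
$$
with $A$ bounded in $W^{M+4-j,\infty}(J)$. For $j\le M+3$ and almost every $t$, each term lies in $H^1(J)$, by (\ref{prod}), (E) and $w\in H^2(J)$. So each differentiation is valid in distributions. By (\ref{Xi}) and (\ref{prod}), all the terms have norm at most $C\eps$ in $L^2(J\times(0,T))$. \qed

\medskip
Since $M\ge k-4$, Theorem \ref{aux} follows from Lemmas \ref{lwet}, \ref{lsup} and \ref{lL2} and from (\ref{sum}). \qed

\vspace{4mm}
{\bf Proof of Theorem \ref{th1}}:

By Theorem \ref{aux} and Lemma \ref{lode}, $r_{yy}$ and $u_{yy}$ lie in $L^\infty(0,T;W^{k-2,\infty}(I))$. By Theorem A, the functions $u/r$, $u_y$, $u_{yy}$, $r_y-1$ and $r_{yy}$ lie in $L^\infty(0,T;H^0_r)$. Apply the usual product and composition estimates to (\ref{ode}), using the form of $c_0$. For $1\le i\le k$ they give
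$$
\|u_{yy}\|_{H^i_r}\le C\big(1+\|r_{yy}\|_{H^i_r}+\|u_{yy}\|_{H^{i-1}_r}+\|\rho_0w\|_{H^i_r}\big).
$$
Since $\partial_tr_{yy}=u_{yy}$, Gronwall's inequality and induction on $i$ yield
$$
u_{yy}\in L^\infty(0,T;H^{k-2}_r)\cap L^2(0,T;H^k_r),\qquad r_y-1\in C([0,T];H^{k+1}_r).
$$
As in Lemma \ref{lode}, the existence of the derivatives at each step comes from Duhamel's formula. By (\ref{lag}), $\rho$ and $P$ lie in $C([0,T];H^{k+1}_r)$. Composing with the inverse of $r(\cdot,t)$, and using $a>0$, we obtain the asserted regularity in $\Omega$.

If $\gamma$ is irrational, then $N=\infty$ and $k$ is arbitrary. Continuity of $\nabla{\bf u}$ in time, with values in every $H^k$, then follows from Theorem A by interpolation. \qed

\section{Proof of Theorem \ref{th2}}

We keep the notation of Section 2. The identities (\ref{lag}) and (\ref{weq}) were derived without using (W). We first show that one more bit of regularity forces an extra identity on the data.

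\begin{Lemma}\label{lnec}
Assume (\ref{comp}) and (\ref{data}) with ${\bf f}=0$, and let $y_0$ and $M$ be as in Theorem \ref{th2}. If $u\in C([0,\tau];C^{M+4}(U))$ for some $\tau>0$ and some neighborhood $U$ of $y_0$ in $\overline I$, then
\begin{equation}\label{nec}
\Big(g'+\frac{mg}y-(u_0')^2-\frac{mu_0^2}{y^2}+\gamma P_0\Big(u_0'+\frac{mu_0}y\Big)\Big)'(y_0)=0 .
\end{equation}
\end{Lemma}

\noindent{\it Proof.} After shrinking $\tau$ and $U$, the flow $r$ and the Lagrangian velocity lie in $C([0,\tau];C^{M+4}(U))$. By (\ref{lag}),
$$
\rho_0w=G_y\in C([0,\tau];C^{M+2}(U)).
$$
Near $y_0$, the function $\rho_0$ is $(y-y_0)^M$ times a smooth function without zeros, and $w$ is bounded. Taylor's formula with integral remainder therefore gives $w\in C([0,\tau];C^2(U))$, with $w(\cdot,0)=g$. Hence $V=\alpha w_y+\beta w+H$ lies in $C([0,\tau];C^1(U))$. Integrating (\ref{weq}) in time, we get
$$
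\rho_0(y)\,\big(w(y,t)-g(y)\big)=\int_0^tV_y(y,s)\,ds .
$$
The left side vanishes at $y_0$, because either $\rho_0(y_0)=0$, or $y_0$ is a wall and $w=g=0$ there. Thus $V_y(y_0,0)=0$. At $t=0$ we have $\alpha=1$ and $\beta=m/y$, so this is (\ref{nec}). \qed

\vspace{4mm}
{\bf Proof of Theorem \ref{th2}}:

Choose a smooth $g$, supported in $|y-y_0|\le1$ and vanishing on the walls, with $\|g\|_{C^1}\le1$ and with $g''(y_0)$ very large. Let $u_0$ solve
$$
(u_0'+mu_0/y)'=P_0'+\rho_0g,
$$
with zero boundary values. If $b=\infty$, this solution is
$$
u_0(y)=y^{-m}\int_a^ys^m\Big(P_0(s)-\int_s^\infty\rho_0g\Big)\,ds ,
$$
and Hardy's inequality gives ${\bf u}_0\in D^1_0$ and $\nabla{\bf u}_0\in H^\infty$. In both cases (\ref{comp}) and (\ref{data}) hold with ${\bf f}=0$.

The $C^2$ norm of $u_0$ near $y_0$ is bounded independently of the choice of $g$. So the left side of (\ref{nec}) equals $g''(y_0)+O(1)$, which is not zero. By Lemma \ref{lnec}, $u\notin C([0,\tau];C^{M+4}(U))$.

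Finally, $u\in C([0,\tau];H^3(U))$ for bounded $U$, by Theorem A. If $u$ belonged to $L^\infty(0,\tau;H^{M+5}(U))$, interpolation would make it continuous with values in $H^{M+19/4}(U)\subset C^{M+4}(U)$. We have just excluded this. \qed

\begin{Remark}
{\rm We have not tried to minimize the number of derivatives required of the data, and we do not claim that the exponent in the $L^2(0,T)$ estimate is optimal. For rational $\gamma$, we do not decide whether the solution is $C^\infty$ at positive times.

The assumption $a>0$ remains. It cannot be dropped in general: for $n=3$ and certain $\gamma$, Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed smooth radial solutions that implode at the origin. For density-dependent viscosities there are large-data theorems that include the origin; see, for example, \cite{CZZ,KLi}. For constant viscosities and $n=2$, that problem appears to be open, and the present paper does not settle it.}
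\end{Remark}

\end{document}
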